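\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Fbb}{\mathbb{F}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Zbb}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\title{\scshape A short proof of the excluded minors theorem for tame matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Thin sums allow matroids with infinite circuits to be represented over fields. Bowler and Carmesin showed that a tame matroid has such a representation over a finite field $k$ precisely when each of its finite minors is representable over $k$. We give a short proof of both implications, using only the basic properties of infinite matroids, linear algebra and Tychonoff's theorem.

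The method also shows that a tame matroid is a thin sums matroid over some field precisely when each of its finite minors is representable over some field.
\end{abstract}

\section{Introduction}

A matroid is \emph{representable} over a field $k$ if its edges can be labelled with vectors over $k$ so that matroid independence becomes linear independence. Among finite matroids, the excluded minors for this property were determined for $\Fbb_2$ by Tutte \cite{Tutte}, for $\Fbb_3$ by Bixby \cite{Bixby} and Seymour \cite{Seymour}, and for $\Fbb_4$ by Geelen, Gerards and Kapoor \cite{GGK}.

A linear dependence involves only finitely many vectors, so a matroid with an infinite circuit is never representable. The \emph{thin sums matroids} of Bruhn and Diestel \cite{BD} overcome this by admitting infinite sums that are finite in each coordinate. They behave best when they are \emph{tame}, meaning that no circuit has infinite intersection with a cocircuit: Afzali and Bowler \cite{AB} proved that duals and minors of tame thin sums matroids over $k$ are again of this kind. The following theorem of Bowler and Carmesin carries all the excluded minor characterisations above over to tame matroids.

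\begin{thm}[{\cite[Theorem 1.1]{BC}}]\label{main}
For a finite field $k$, a tame matroid is a thin sums matroid over $k$ if and only if all of its finite minors are representable over $k$.
\end{thm}

Our purpose is to give a simpler proof. The only earlier proof we know is the one in \cite{BC}. There the `only if' direction is deduced from the theorem of Afzali and Bowler. We replace that theorem by a few lines of linear algebra, which need neither tameness nor the finiteness of $k$.

For the `if' direction, Bowler and Carmesin use compactness to find a \emph{painting}: a choice of mutually orthogonal circuit and cocircuit vectors, each nonzero at every edge of its circuit or cocircuit. The difficulty lies in keeping all these entries nonzero. The trace of a circuit on a finite minor need not be a circuit, and it need not be the support of any dependence (think of three parallel edges over $\Fbb_2$). So they build a minor with the help of auxiliary circuits and cocircuits, control it by means of lemmas about unions of circuits, and prove separately that finite representable matroids can be painted \cite[Section 2.2, Lemmas 4.2 and 4.6]{BC}.

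We avoid these steps by asking for less. We take one vector for each circuit or cocircuit \emph{with a marked edge}, and require it to be nonzero only at that edge. This is still enough to give a thin sums representation. But now all that a finite minor has to remember is whether a marked edge is spanned by a certain set, and the first minor one would try does this.

From \cite{BC} we keep the plan of applying compactness to circuit and cocircuit coefficients together, and of obtaining the finite minor by contracting the parts of the circuits that miss the cocircuits. The use of orthogonal circuit and cocircuit vectors to represent tame matroids comes from \cite{AB}. Vectors that are only required to contain a given edge in their support also occur in the \emph{presentations} of \cite{BCtrees}, as do the usual deletion and contraction of subspaces which we use in Lemma~\ref{minors}. No result from these three papers is assumed.

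Section 2 fixes notation and lists the standard facts we need. Section 3 contains the proof of Theorem~\ref{main}, and also recovers the characterisation by paintings. In Section 4 we apply the method to arbitrary fields.

\section{Preliminaries}

\subsection{Basics}

Matroids may be infinite, in the sense of \cite{axioms}. The ground set of a matroid $M$ is denoted by $E$, and its elements are called edges. A \emph{base of} $Z\subseteq E$ is a maximal independent subset of $Z$. The \emph{closure} $\cl_M(Z)$ consists of $Z$ and all edges $e$ for which some circuit $o$ satisfies $e\in o\subseteq Z+e$. We use the following standard facts, for which see \cite{axioms}.

\begin{itemize}
\item[(M1)] Each dependent set includes a circuit. Each independent subset of $Z$ extends to a base $s$ of $Z$, and $\cl_M(s)=\cl_M(Z)$.
\item[(M2)] If $s$ is a base of $M$ and $e\in s$, then some cocircuit meets $s$ exactly in $e$.
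\item[(M3)] The intersection of a circuit and a cocircuit never has size 1. In particular, $\cl_M(E\setminus b)=E\setminus b$ for each cocircuit $b$.
\item[(M4)] The minors of $M$ are the matroids $N=(M/C)|X$ with $C$ and $X$ disjoint subsets of $E$. If $s$ is a base of $C$, then $I\subseteq X$ is independent in $N$ if and only if $I\cup s$ is independent in $M$.
\end{itemize}

These give the familiar description of closure in a minor. With $N$ as in (M4), $Y\subseteq X$ and $e\in X\setminus Y$, we have
\begin{equation}\label{closure}
e\in\cl_N(Y)\iff e\in\cl_M(Y\cup C).
\end{equation}
Indeed, extend $s$ to a base $I\cup s$ of $Y\cup C$, where $I\subseteq Y$. By (M4), $I$ is a base of $Y$ in $N$. So by (M1) and (M4) both sides of \eqref{closure} say that $(I\cup s)+e$ is dependent in $M$.

\subsection{Thin sums matroids}

Let $k$ be a field. The \emph{support} $\supp(v)$ of a vector $v\in k^E$ is the set of edges where $v$ is nonzero. We write $v\perp w$ if $\supp(v)\cap\supp(w)$ is finite and $\sum_{x\in E}v(x)w(x)=0$. For $R\subseteq k^E$, let $R^\perp$ be the set of all $v$ with $v\perp r$ for every $r\in R$. Since the support of a sum lies in the union of the supports, $R^\perp$ is a subspace of $k^E$.

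\begin{dfn}\label{thin}
A matroid $M$ is a \emph{thin sums matroid} over $k$ if there is a set $R\subseteq k^E$ such that the dependent sets of $M$ are exactly the sets that include the support of a nonzero vector of $R^\perp$.
\end{dfn}

This is the definition of \cite{AB,BC}, read by rows instead of columns. A family $(g_e\mid e\in E)$ of functions $A\to k$ has a row $e\mapsto g_e(a)$ for each $a\in A$, and its \emph{thin dependences} are by definition the vectors orthogonal to all rows. Every $R\subseteq k^E$ is the set of rows of such a family.

\section{Representable matroids}

A \emph{marked circuit} of $M$ is a pair $(o,e)$, where $o$ is a circuit and $e\in o$. \emph{Marked cocircuits} are defined in the same way. The proof is built on the following relaxation of the notion of a painting.

\begin{dfn}
A \emph{$k$-sketch} of $M$ consists of a vector $c_{o,e}\in k^E$ for each marked circuit $(o,e)$ and a vector $d_{b,f}\in k^E$ for each marked cocircuit $(b,f)$, such that for all $(o,e)$ and $(b,f)$:
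\begin{itemize}
\item[(K1)] $\supp(c_{o,e})\subseteq o$, \ $\supp(d_{b,f})\subseteq b$ \ and \ $c_{o,e}(e)=d_{b,f}(f)=1$;
\item[(K2)] $c_{o,e}\perp d_{b,f}$.
\end{itemize}
\end{dfn}

The first two lemmas hold for all matroids and all fields.

\begin{lem}\label{minors}
If $M$ is a thin sums matroid over $k$, then each finite minor of $M$ is representable over $k$.
\end{lem}

\begin{proof}
Take $R$ as in Definition~\ref{thin}. Let $N=(M/C)|X$ with $X$ finite, and let $s$ be a base of $C$. Consider the subspace
\[
W=\{\,v|_X \;:\; v\in R^\perp,\ \supp(v)\subseteq X\cup s\,\}
\]
of $k^X$. As $s$ is independent, $v|_X$ is nonzero here whenever $v$ is. By (M4), a set $I\subseteq X$ is dependent in $N$ if and only if $I\cup s$ includes the support of a nonzero vector of $R^\perp$, and hence if and only if $I$ includes the support of a nonzero vector of $W$. So the images of the unit vectors in $k^X/W$ represent $N$.
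\end{proof}

\begin{lem}\label{rows}
If $M$ has a $k$-sketch, then $M$ is a thin sums matroid over $k$, with $R$ the set of all the vectors $d_{b,f}$.
\end{lem}

\begin{proof}
A dependent set includes a circuit $o$, and so includes the support of the nonzero vector $c_{o,e}\in R^\perp$ for any $e\in o$. Conversely, suppose that $v\in R^\perp$ has independent support, and extend this support to a base $s$. For $f\in s$, choose by (M2) a cocircuit $b$ with $b\cap s=\{f\}$. Then $v\perp d_{b,f}$ says that $v(f)=0$. Thus $v=0$.
\end{proof}

Next we construct any finite part of a sketch from a finite minor.

\begin{lem}\label{local}
Let $M$ be tame, let $P$ be a finite set of marked circuits, and let $Q$ be a finite set of marked cocircuits. Then $M$ has a finite minor $N$ such that, over any field over which $N$ is representable, there are vectors $c_{o,e}$ for $(o,e)\in P$ and $d_{b,f}$ for $(b,f)\in Q$ satisfying {\rm(K1)} and {\rm(K2)}.
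\end{lem}

\begin{proof}
Let $X$ consist of the marked edges of the members of $P$ and $Q$, together with all edges of the sets $o\cap b$ with $(o,e)\in P$ and $(b,f)\in Q$. By tameness, $X$ is finite. Put
\[
C=\bigcup_{(o,e)\in P}o\setminus X \qquad\text{and}\qquad N=(M/C)|X .
\]
Note that $C$ is disjoint from $b$ for each $(b,f)\in Q$. Let $\phi\colon X\to V$ be a representation of $N$ in a vector space $V$ over a field $k$.

Given $(o,e)\in P$, let $Y=(o\cap X)-e$. Then $o-e\subseteq Y\cup C$, so $e\in\cl_M(Y\cup C)$. By \eqref{closure}, $\phi(e)$ lies in the linear span of $\phi(Y)$. Hence there is a vector $c_{o,e}\in k^E$, with support in $o\cap X$ and value 1 at $e$, such that $\sum_{x\in X}c_{o,e}(x)\phi(x)=0$.

Given $(b,f)\in Q$, let $Y=X\setminus b$. Then $Y\cup C\subseteq E\setminus b$, so $f\notin\cl_M(Y\cup C)$ by (M3). By \eqref{closure}, $\phi(f)$ lies outside the linear span of $\phi(Y)$. Hence some linear map $\alpha_{b,f}\colon V\to k$ is 0 on $\phi(Y)$ and 1 at $\phi(f)$. Let $d_{b,f}$ be $\alpha_{b,f}\circ\phi$ on $X$ and 0 elsewhere.

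These vectors satisfy (K1). They satisfy (K2) because
\[
\sum_{x\in E}c_{o,e}(x)\,d_{b,f}(x)=\alpha_{b,f}\Bigl(\sum_{x\in X}c_{o,e}(x)\phi(x)\Bigr)=0 . \qedhere
\]
\end{proof}

We can now prove Theorem~\ref{main}, in the following form.

\begin{thm}\label{equiv}
For a tame matroid $M$ and a finite field $k$, these statements are equivalent.
\begin{enumerate}
\item $M$ is a thin sums matroid over $k$.
\item $M$ has a $k$-sketch.
\item All finite minors of $M$ are representable over $k$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{minors}, (1) implies (3), and by Lemma~\ref{rows}, (2) implies (1).

Assume (3). A family of vectors satisfying (K1) is specified by freely choosing the entries $c_{o,e}(x)$ for $x\in o-e$ and $d_{b,f}(x)$ for $x\in b-f$. So these families form a product of copies of the finite discrete space $k$, which is compact by Tychonoff's theorem. As $M$ is tame, each instance
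\begin{equation}\label{orth}
\sum_{x\in o\cap b}c_{o,e}(x)\,d_{b,f}(x)=0
\end{equation}
of (K2) involves only finitely many entries, and so defines a closed set. Any finitely many of these closed sets have a common point: take the vectors occurring in their equations from Lemma~\ref{local}, and choose the remaining entries arbitrarily. Hence all of them have a common point, and this is a $k$-sketch.
\end{proof}

The version of the theorem in \cite[Theorem 4.5]{BC} has paintings in place of sketches. A \emph{$k$-painting} consists of a vector $c_o\in k^E$ with support exactly $o$ for each circuit $o$, and a vector $d_b\in k^E$ with support exactly $b$ for each cocircuit $b$, such that always $c_o\perp d_b$. That version also follows, because the entries we allowed to vanish turn out not to.

\begin{cor}
The statements of Theorem~\ref{equiv} are also equivalent to the existence of a $k$-painting of $M$.
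\end{cor}

\begin{proof}
A painting gives the sketch $c_{o,e}=c_o/c_o(e)$, $d_{b,f}=d_b/d_b(f)$. Conversely, in any sketch the support of $c_{o,e}$ is a dependent subset of $o$ by Lemma~\ref{rows}, so it equals $o$. Exchanging the roles of $c$ and $d$ gives a sketch of $M^*$, so likewise $\supp(d_{b,f})=b$. Keeping one vector for each circuit and one for each cocircuit gives a painting.
\end{proof}

\section{Another application of the method}

Theorem~\ref{main} fails for infinite fields: as noted in \cite{BC}, a uniform matroid of rank 2 with more than continuum many edges is a counterexample over $\Rbb$. However, we used the finiteness of $k$ only to apply Tychonoff's theorem. If the field is not prescribed, a maximal ideal can take over this role. The use of polynomial ideals to decide representability goes back to V\'amos \cite{Vamos}, and a finitary analogue of the next statement is due to Wagstaff \cite{Wagstaff}.

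\begin{thm}
A tame matroid $M$ is a thin sums matroid over some field if and only if each finite minor of $M$ is representable over some field.
\end{thm}

\begin{proof}
The `only if' direction is Lemma~\ref{minors}. For the converse, regard the free entries in the proof of Theorem~\ref{equiv} as indeterminates, and let $S$ be the polynomial ring over $\Zbb$ that they generate. By tameness, the left-hand sides of the equations \eqref{orth} are elements of $S$. By Lemma~\ref{local}, any finitely many of them have a common zero over some field, so the ideal generated by all of them does not contain 1. Extend this ideal to a maximal ideal $\mathfrak m$. The images of the indeterminates in the field $S/\mathfrak m$ form a sketch of $M$, and Lemma~\ref{rows} applies.
\end{proof}

\end{document}
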